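\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Leb}{\operatorname{Leb}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{A direct proof that the Lorenz attractor is mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luzzatto, Melbourne and Paccaut proved that geometric Lorenz flows over
locally eventually onto maps, among them the classical Lorenz attractor,
are mixing and Bernoulli. We give a short proof. Mixing is obtained directly
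from the Lebesgue differentiation theorem, without an induced map,
Liv\v{s}ic regularity or a passage through weak mixing. The Bernoulli
property then follows by coupling backward orbits.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{The Lorenz equations}

The system
\begin{equation}\label{eq-lorenz}
\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83z
\end{equation}
was proposed by Lorenz~\cite{Lor} as a model of convection.
Tucker~\cite{Tuc} showed that it has a robust attractor carrying a physical,
or SRB, measure. Recall that a flow preserving a probability measure $\nu$ is
\emph{mixing} if the correlation of any two functions in $L^2(\nu)$ tends to
zero as $t\to\infty$. It is \emph{Bernoulli} if for every $t>0$ its time-$t$ map
is isomorphic to a Bernoulli shift. The following result is due to Luzzatto,
Melbourne and Paccaut~\cite{LMP}.

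\begin{theorem}\label{thm-lorenz}
The flow of~\eqref{eq-lorenz} is mixing, and indeed Bernoulli, with respect to
the SRB measure of its attractor.
\end{theorem}

The proof in~\cite{LMP} rests on three substantial results.
A theorem of D\'{\i}az-Ordaz~\cite{DO} supplies an induced Markov map. The
Liv\v{s}ic theorem of Bruin, Holland and Nicol~\cite{BHN} for Young towers then
makes eigenfunctions continuous, which is shown to be incompatible with the
presence of the equilibrium. Finally, a theorem of Ratner~\cite{Rat} turns weak
mixing into mixing and the Bernoulli property.

Later work gives superpolynomial~\cite{AMV} and exponential~\cite{AM16} decay of
correlations, and mixing without a smooth stable foliation~\cite{AM19}. These
proofs also start from an induced Markov map. Luo and Yang~\cite{LY} recently
used Pesin theory to show that weakly mixing hyperbolic SRB measures of smooth
flows with equilibria are Bernoulli. The proof given here uses none of these
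methods.

\subsection{Geometric Lorenz attractors}

As in~\cite{LMP}, we work with the geometric model of~\cite{ABS,GW}. It is built
from an expanding interval map $f$ with a discontinuity at $0$ and a return time
$r$ that is infinite at $0$. The definitions, including that of a locally
eventually onto (l.e.o.) map, are in Section~\ref{sec-geom}.
Theorem~\ref{thm-lorenz} is a special case of the main theorem of~\cite{LMP}:

\begin{theorem}\label{thm-geom}
Every geometric Lorenz flow over an l.e.o.\ map is mixing and Bernoulli.
\end{theorem}

The idea of the proof is as follows. Arbitrarily close to a typical point $x$
there are pairs of points whose orbits merge, one of them after passing near $0$.
The time lag between the two orbits can be given any large value, up to a small
error. Hence a weak limit of observables transported by the flow has every large
number as an approximate period along the flow direction at $x$. Such a limit is
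constant, and this is mixing.

Once the invariant measure of $f$ is given, the proof of mixing needs only
textbook measure theory. For the Bernoulli property we also use Ornstein's very
weak Bernoulli criterion.

Several ingredients have precedents. The use of orbits passing near $0$ and then
near $f(-1)$ is the key idea of~\cite{LMP}. Lemma~\ref{lem-branch} is an
elementary form of the unstable intervals of Ledrappier~\cite{Led} and the
hyperbolic times of Alves, Bonatti and Viana~\cite{ABV}. Magnifying a density
point is a classical way to prove ergodicity; for related regularity results on
interval maps, see Nicol and Scott~\cite{NS}. Weak limits were used to prove
mixing by Babillot~\cite{Bab} and Coud\`ene~\cite{Cou}. The matching of nearby
orbits in the proof of the Bernoulli property goes back to Ornstein and
Weiss~\cite{OW}.

Section~\ref{sec-geom} describes the model. We prove mixing in
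Section~\ref{sec-mix} and the Bernoulli property in Section~\ref{sec-bern}.
Section~\ref{sec-ext} comments on the hypotheses.

\section{From the Lorenz equations to geometric Lorenz flows}\label{sec-geom}

Let $I=[-1,1]$ and $J=I\setminus\{0\}$. Below, $c,\alpha,\varepsilon\in(0,1)$ and
$C,\tau>1$ are constants.

\begin{defn}
A $C^1$ map $f:J\to I$ is a \emph{Lorenz-like expanding map} if $f(0^+)=-1$,
$f(0^-)=1$, $-1<f(-1)<0<f(1)<1$, and
\begin{description}
\item[f(i)] $1/f'$ is $\varepsilon$-H\"older on $[-1,0)$ and on $(0,1]$;
\item[f(ii)] $(f^n)'\ge c\tau^n$ wherever $f^n$ is defined;
\item[f(iii)] $C^{-1}|x|^{\alpha-1}\le f'(x)\le C|x|^{\alpha-1}$.
\end{description}
The map is \emph{l.e.o.} if every nonempty open set $U\subset J$ has an image
$f^kU$ containing $(0,1)$. Here points are discarded when they reach $0$ and $f$
cannot be applied.
\end{defn}

\begin{defn}
A \emph{geometric Lorenz flow} is the natural extension of the suspension of a
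Lorenz-like expanding map under a roof function $r:J\to(0,\infty)$ such that
\begin{description}
\item[r(i)] $r(x)\to\infty$ as $x\to0$;
\item[r(ii)] $|r(x)-r(y)|\le C|x-y|^\varepsilon/\min\{|x|,|y|\}$ when $xy>0$.
\end{description}
\end{defn}

\begin{rmk}
Condition {\bf r(ii)} is weaker than the bound
$|r(x)-r(y)|\le C\big|\log|x|-\log|y|\big|$ assumed in~\cite{LMP}.

In~\cite{LMP}, condition {\bf f(i)} is phrased as ``$f$ is $C^{1+\varepsilon}$ on
$J$''. Since $f'$ is unbounded, its H\"older constant must be allowed to grow
near $0$, and the distortion bounds used there presuppose control of this growth.
Any polynomial control gives {\bf f(i)}, with a smaller exponent. Indeed, suppose
that $|f'(x)-f'(y)|\le C(y-x)^\varepsilon x^{-b}$ for $0<x<y$, where $b>0$. By
{\bf f(iii)}, $|1/f'(x)-1/f'(y)|$ is at most a constant times
$\min\{(y-x)^\varepsilon x^{-b},\,y^{1-\alpha}\}$. Use the first bound if
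$x\ge(y-x)^{\varepsilon/(2b)}$ and the second otherwise. Negative $x,y$ are
treated in the same way.
\end{rmk}

We have $|\log f'(x)-\log f'(y)|\le\max\{f'(x),f'(y)\}\,|1/f'(x)-1/f'(y)|$. So,
after increasing $C$, both $\varphi=r$ and $\varphi=\log f'$ satisfy
\begin{equation}\label{eq-holder}
|\varphi(x)-\varphi(y)|\le \frac{C|x-y|^\varepsilon}{\min\{|x|,|y|\}}
\qquad\text{when } xy>0 .
\end{equation}
Also $\inf r>0$. Summing {\bf r(ii)} over dyadic intervals gives
$r(x)=O(|x|^{\varepsilon-1})$, so $r$ is Lebesgue integrable.

The measure in Theorem~\ref{thm-geom} comes from a theorem of Keller~\cite{Kel}:
\emph{if a piecewise monotone interval map has finitely many branches, $1/|f'|$
is H\"older on each branch, and $\inf|(f^n)'|>1$ for some $n$, then it preserves
a probability measure with bounded density.} We fix such a measure
$d\mu=h\,dx$, with $h\le H$. When $f$ is l.e.o., $\mu$ is the only absolutely
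continuous invariant probability measure (Corollary~\ref{cor-erg}).

The link with the differential equations is the same as in~\cite{LMP}. By the
work of Tucker~\cite{Tuc}, \emph{the flow of~\eqref{eq-lorenz} with its SRB
measure is isomorphic to a geometric Lorenz flow over an l.e.o.\ map.} The map $f$
is obtained from a Poincar\'e map by collapsing stable leaves. Both
$|x|^{1-\alpha}f'(x)$ and $r(x)+\lambda_u^{-1}\log|x|$ are H\"older on each half
of $J$, where $\lambda_u$ is the unstable eigenvalue at the origin.
See~\cite[Section~2]{AMV} for this reduction and~\cite{AM17} for the smoothness
of the stable foliation. Thus Theorem~\ref{thm-geom} implies
Theorem~\ref{thm-lorenz}.

\subsubsection*{Suspensions and natural extensions}
Let $\Omega=\{(x,s):x\in J,\ 0\le s<r(x)\}$, and let $\nu$ be the normalised
restriction of $\mu\times\Leb$ to $\Omega$. The suspension semiflow $f_t$ increases
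$s$ at unit speed and jumps from $(x,r(x))$ to $(fx,0)$. It preserves $\nu$. We
ignore the countably many $x$ whose orbits reach $0$, and we write
$r_n=\sum_{j<n}r\circ f^j$.

A point of the natural extension $(\hat\Omega,\hat\nu,\hat f_t)$ is a point
$(x,s)\in\Omega$ together with a backward orbit $x=x_0,x_1,x_2,\dots$, where
$fx_{k+1}=x_k$. Let $\PP$ be the probability measure on backward orbits under which
every $x_k$ has law $\mu$. Then $\hat\nu$ is the normalised restriction of
$\PP\times\Leb$ to $\{0\le s<r(x_0)\}$. We denote the projection to $\Omega$ by
$\pi$.

\section{Mixing for geometric Lorenz flows}\label{sec-mix}

From now on $f$ is l.e.o. The points $x\in(-1,1)$ for which
$x,fx,\dots,f^{n-1}x$ have prescribed signs form an open interval, called an
\emph{$n$-cylinder}, on which $f^n$ is an increasing diffeomorphism. An endpoint
of an $n$-cylinder is either $\pm1$ or a point at which some $f^j$, $0\le j<n$, is
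continuous and vanishes. We write $\osc_V\varphi=\sup_V\varphi-\inf_V\varphi$.

\begin{lemma}\label{lem-branch}
For every $\eta>0$ there are $\rho>0$ and sets $X_n$, $n\ge1$, with
$\mu(X_n)\ge1-\eta$ and the following property. Each $x\in X_n$ lies in an open
subinterval $V$ of an $n$-cylinder such that
\[
f^nV=(f^nx-\rho,f^nx+\rho),\qquad
\sum_{j<n}\osc_{f^jV}\varphi\le\eta\quad\text{for }\varphi=r,\ \log f'.
\]
\end{lemma}

\begin{proof}
Put $\theta=\tau^{-\varepsilon/2}$ and
\[
X_n=\{x:\ |x|\le1-\delta,\ \ |f^jx|\ge\delta\theta^{n-j}\text{ for }0\le j<n\}.
\]
Since $\mu$ is invariant, $\mu(I\setminus X_n)\le2H\delta/(1-\theta)$. Fix
$\delta>0$ so that this is at most $\eta$.

Let $x\in X_n$, let $Z$ be its $n$-cylinder, and let
$V=\{y\in Z:|f^ny-f^nx|<\rho\}$, where $\rho\le c\delta/2$. For $y\in V$ and $j<n$,
condition {\bf f(ii)} gives
\[
|f^jy-f^jx|\le c^{-1}\rho\,\tau^{j-n}\le\tfrac12\delta\theta^{n-j}.
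\]
Hence $|f^jy|\ge\frac12\delta\theta^{n-j}$ and $|y|\le1-\frac12\delta$. So $V$
stays away from the endpoints of $Z$, and $f^nV$ is the whole of
$(f^nx-\rho,f^nx+\rho)$. By~\eqref{eq-holder},
\[
\sum_{j<n}\osc_{f^jV}\varphi
\le\sum_{j<n}\frac{C(2\rho/c)^\varepsilon\,\theta^{2(n-j)}}{\frac12\delta\theta^{n-j}}
\le\frac{2C(2\rho/c)^\varepsilon}{\delta(1-\theta)},
\]
which is at most $\eta$ if $\rho$ is small.
\end{proof}

\begin{lemma}\label{lem-density}
Let $\Psi$ be a countable family of bounded Borel functions on $I$. For
$\mu$-a.e.\ $x$ and every $\eta>0$, there are an open interval $B$ and $C^1$
inverse branches $g_k:B\to I$ of iterates $f^{n_k}$ such that
$\osc_B(r_{n_k}\circ g_k)\le\eta$ and
\[
\psi(g_ky)\to\psi(x)\qquad\text{for all $\psi\in\Psi$ and Lebesgue-a.e.\ $y\in B$.}
\]
\end{lemma}

\begin{proof}
For a given $\eta$, the points that lie in infinitely many $X_n$ have measure at
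least $1-\eta$. So $\mu$-a.e.\ $x$ has this property for arbitrarily small $\eta$,
and is also a Lebesgue point of every $\psi\in\Psi$.

Fix such $x$ and $\eta$. Choose $n_k\to\infty$ so that $x\in X_{n_k}$ and
$f^{n_k}x$ converges, and let $V_k$ be the intervals given by
Lemma~\ref{lem-branch}. They shrink to $x$, and for large $k$ their images
$f^{n_k}V_k$ contain a fixed open interval $B$. Let $g_k:B\to V_k$ be the inverse
branch. On $V_k$ we have $(f^{n_k})'\le2\rho e^\eta/|V_k|$, so
\[
\int_B|\psi(g_ky)-\psi(x)|\,dy
\le\frac{2\rho e^\eta}{|V_k|}\int_{V_k}|\psi(y)-\psi(x)|\,dy\longrightarrow0 .
\]
A diagonal subsequence gives convergence almost everywhere.
\end{proof}

The following well-known fact is an immediate consequence.

\begin{cor}\label{cor-erg}
The measure $\mu$ is ergodic and equivalent to Lebesgue measure. In particular,
it is the only absolutely continuous invariant probability measure.
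\end{cor}

\begin{proof}
Suppose that $\mu(A)>0$ and $fA\subset A$ up to a Lebesgue null set. Apply
Lemma~\ref{lem-density} to $1_A$ at a point of $A$. For a.e.\ $y\in B$, some $g_ky$
lies in $A$, and hence so does $y$. The forward images of $B$ cover $(0,1)$, and
then also $(-1,0)$, so $A$ has full Lebesgue measure. Now take $A=\{h>0\}$, and
then take $A$ to be any invariant set of positive measure.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem-main}
Let $S(x,s)=(fx,s-r(x))$. If $\Phi\in L^\infty(I\times\R)$ and $\Phi\circ S=\Phi$,
then $\Phi$ is constant almost everywhere.
\end{lemma}

\begin{proof}
Convolution in $s$ preserves the equation. After convolving with a smooth
approximate identity and multiplying by a constant, we may therefore assume that
$\Phi$ is a bounded Borel function, $1$-Lipschitz in $s$, with
\begin{equation}\label{eq-inv}
\Phi(x,s)=\Phi(f^nx,\,s-r_n(x))\qquad\text{for a.e.\ $x$ and all $n$ and $s$.}
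\end{equation}
Apply Lemma~\ref{lem-density} to the functions $\Phi(\cdot,s)$, $s\in\Q$. Fix a
point $x$ as in that lemma and fix $\eta>0$. By the Lipschitz bound,
\begin{equation}\label{eq-conv}
\Phi(g_ky,s)\to\Phi(x,s)\qquad\text{for a.e.\ $y\in B$ and all $s\in\R$.}
\end{equation}

Since $f$ is l.e.o., some image $f^mB$ contains $f\big((0,1)\big)=(-1,f(1))$, and
so contains both $0$ and $f(-1)$. Thus $f^m$ has local inverse branches $\gamma_0$
near $0$ and $\gamma_1$ near $f(-1)$, both with values in $B$. As $z\to0^+$ we have
$fz\to-1$ and $f^2z\to f(-1)$. For small $z>0$ we can therefore define
\[
y=\gamma_0(z),\qquad y'=\gamma_1(f^2z),\qquad\text{so that}\quad
f^{m+2}y=f^my'=f^2z .
\]
The time lag between these two routes to $f^2z$ is
\[
\Delta(z)=r_{m+2}(y)-r_m(y')=r(z)+\big[\,r(fz)+r_m(y)-r_m(y')\,\big].
\]
The bracket has a finite limit as $z\to0^+$, whereas $r(z)\to\infty$. Since
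$\Delta$ is continuous, it takes all sufficiently large values.

The orbits of $g_ky$ and $g_ky'$ also merge at $f^2z$. Their time lag is
\[
\Delta_k(z)=\Delta(z)+r_{n_k}(g_ky)-r_{n_k}(g_ky'),
\qquad\text{so}\quad |\Delta_k(z)-\Delta(z)|\le\eta .
\]
The maps $z\mapsto y$ and $z\mapsto y'$ are diffeomorphisms onto their images.
Hence, for a.e.\ $z$, we may use~\eqref{eq-inv} at $g_ky$ and $g_ky'$,
and~\eqref{eq-conv} at $y$ and $y'$. The first gives
$\Phi(g_ky,s+\Delta_k(z))=\Phi(g_ky',s)$, and therefore
$|\Phi(g_ky,s+\Delta(z))-\Phi(g_ky',s)|\le\eta$. The second then gives
\[
|\Phi(x,s+\Delta(z))-\Phi(x,s)|\le\eta\qquad\text{for all }s .
\]
By continuity this holds for all small $z>0$. Thus
$|\Phi(x,s+t)-\Phi(x,s)|\le\eta$ for all $s$ and all large $t$. Comparing any two
values of $s$ with a much larger third value, we get
$\osc_\R\Phi(x,\cdot)\le2\eta$.

As $\eta$ is arbitrary, $\Phi(x,\cdot)$ is constant for a.e.\ $x$. So $\Phi$ is an
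$f$-invariant function of $x$ alone, and it is constant by
Corollary~\ref{cor-erg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-geom}: mixing]
Let $\phi$ be a bounded Borel function on $\Omega$ and let $t_n\to\infty$. Define
functions on $I\times\R$ by
\[
\Phi_n(x,s)=\phi\big(f_{t_n+s}(x,0)\big)\quad\text{if } s\ge-t_n,
\qquad \Phi_n(x,s)=0\quad\text{otherwise.}
\]
Then $\Phi_n=\phi\circ f_{t_n}$ on $\Omega$, and $\Phi_n\circ S=\Phi_n$ on the set
$\{s\ge r(x)-t_n\}$. Since $S$ preserves $\mu\times\Leb$, composition with $S$ is
weak$^*$ continuous on $L^\infty$. So every weak$^*$ limit point of $(\Phi_n)$ is
$S$-invariant, and is constant by Lemma~\ref{lem-main}. Integrating over $\Omega$
shows that the constant is $\int\phi\,d\nu$. By weak$^*$ compactness,
\[
\int\phi\circ f_t\cdot\psi\,d\nu\longrightarrow\int\phi\,d\nu\int\psi\,d\nu
\qquad\text{for all }\psi\in L^1(\nu).
\]
Thus the semiflow is mixing. The functions $\phi\circ\pi\circ\hat f_{-a}$, $a\ge0$,
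form an increasing family of subspaces with dense union in $L^2(\hat\nu)$, so the
flow is mixing too.
\end{proof}

\section{The Bernoulli property}\label{sec-bern}

In~\cite{LMP} this part of the theorem is quoted from~\cite{Rat}. We deduce it from
Lemma~\ref{lem-branch} and mixing.

A backward orbit $(x_k)$ is determined by $x_0$ and the signs
$w=(\sgn x_k)_{k\ge1}$, so we regard $\PP$ as a measure on $I\times\{\pm1\}^\N$.
Let $p$ be the law of $w$, and let $p_x$ be its conditional law given $x_0=x$.

\begin{lemma}\label{lem-ac}
The measure $\PP$ is absolutely continuous with respect to $\Leb\times p$.
\end{lemma}

\begin{proof}
Let $Z$ be the $n$-cylinder containing $x_n$. It is determined by $w_1,\dots,w_n$,
and these signs have probability $\mu(Z)$. By a change of variables, on the
$\sigma$-algebra generated by $x_0,w_1,\dots,w_n$ the density of $\PP$ with respect
to $\Leb\times p$ is
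\[
R_n=\frac{h(x_n)}{(f^n)'(x_n)\,\mu(Z)} .
\]
Fix $\eta>0$. If $x_n\in X_n$, then $(f^n)'(x_n)|Z|\ge2\rho e^{-\eta}$. The
$n$-cylinders with $\mu(Z)<\eta|Z|$ have total $\mu$-measure at most $2\eta$. Hence
$R_n\le M=He^\eta/(2\rho\eta)$ with probability at least $1-3\eta$, and so
\[
\PP(E)\le3\eta+M\,(\Leb\times p)(E)
\]
for every $E$ in this $\sigma$-algebra. Since $M$ does not depend on $n$, the
monotone class theorem extends the inequality to all measurable $E$. As $\eta$ is
arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem-couple}
For every $\eta>0$ there is a set $A\subset I$ with $\mu(A)>0$ such that, for all
$x,x'\in A$, the laws $p_x$ and $p_{x'}$ have a coupling under which, with
probability at least $1-3\eta$,
\begin{equation}\label{eq-close}
\sup_{k\ge0}|x_k-x_k'|\le\eta,\qquad\sum_{k\ge1}|r(x_k)-r(x_k')|\le\eta .
\end{equation}
\end{lemma}

\begin{proof}
The event $Y$ that $x_n\in X_n$ for infinitely many $n$ has probability at least
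$1-\eta$. So $\PP(Y\mid x_0=x)>1-2\eta$ on a set of $x$ of positive measure. By
Lemma~\ref{lem-ac}, $x\mapsto dp_x/dp$ is a measurable map into the separable space
$L^1(p)$. Hence this set has a subset $A$ of positive measure, with diameter less
than $\min\{\rho,c\eta\}$, on which $\|p_x-p_{x'}\|<\eta$ in total variation.

For $x,x'\in A$, take a coupling with $w=w'$ outside an event of probability
$\eta$. With probability at least $1-3\eta$, we have both $w=w'$ and $(x_k)\in Y$.
Suppose this happens and that $x_n\in X_n$. Let $V$ be the interval around $x_n$
given by Lemma~\ref{lem-branch}. Then $x'\in f^nV$, and the preimage of $x'$ in $V$
has the same signs as $x_n$, so it is $x'_n$. This gives~\eqref{eq-close} for
$k\le n$, by {\bf f(ii)} and Lemma~\ref{lem-branch}, and $n$ is arbitrarily large.
\end{proof}

For two probability measures on words of length $n$, let $\bar d$ be the minimum,
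over all couplings, of the expected proportion of places at which the words differ.
This distance is jointly convex. A stationary process $(\xi_j)_{j\in\mathbb Z}$
with finitely many values is \emph{very weak Bernoulli} if the expected
$\bar d$-distance between the law of $(\xi_1,\dots,\xi_n)$ and its conditional law
given $\xi_0,\dots,\xi_{-m}$ tends to $0$ as $n\to\infty$, uniformly in $m$.

We use Ornstein's criterion~\cite{Orn,OW}: \emph{an ergodic automorphism of a
Lebesgue space is Bernoulli if there is an increasing sequence of finite partitions
whose processes are very weak Bernoulli and together generate the
$\sigma$-algebra.}

\begin{proof}[Proof of Theorem~\ref{thm-geom}: the Bernoulli property]
Fix $t>0$ and put $T=f_t$. Let $Q$ be a finite partition of $\Omega$ whose atoms
have boundaries of zero area in $\R^2$. Dyadic squares provide an increasing
sequence of such partitions that generates the Borel sets of $\Omega$. Put
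$\omega_n=\pi\circ\hat f_{-nt}$, so that $T\omega_{n+1}=\omega_n$. It suffices to
show that the process $Q(\omega_n)$ is very weak Bernoulli, for then $\hat f_{-t}$
is Bernoulli and so is its inverse.

Let $\Lambda^n_\omega$ be the conditional law of $(Q(\omega_1),\dots,Q(\omega_n))$
given $\omega_0=\omega$, and define
\[
D(\omega,\omega')=\limsup_{n\to\infty}\bar d(\Lambda^n_\omega,\Lambda^n_{\omega'}).
\]

\emph{The function $D$ is constant a.e.} Let $K(\omega,\cdot)$ be the conditional
law of $\omega_1$ given $\omega_0=\omega$. Since $\omega_1$ determines $\omega_0$,
deleting the first letter turns $\Lambda^n_\omega$ into
$\int\Lambda^{n-1}_\zeta\,K(\omega,d\zeta)$. The deletion changes $\bar d$ by
$O(1/n)$. So convexity and Fatou's lemma give
\[
D(\omega,\omega')\le\iint D(\zeta,\zeta')\,K(\omega,d\zeta)\,K(\omega',d\zeta').
\]
The right-hand side is the density of the image of the measure $D\,d(\nu\times\nu)$
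under $T\times T$. Both sides have the same integral, so they are equal and this
measure is invariant. Since $T$ is mixing, $T\times T$ is ergodic, and $D$ is
constant.

\emph{The constant is zero.} Let $0<\eta<\inf r$ and take $A$ from
Lemma~\ref{lem-couple}. Let $N_\eta$ be the set of points of $\Omega$ within
distance $3\eta$ of the boundary of some atom of $Q$. Given $\omega=(x,s)$ and
$\omega'=(x',s')$ in $A\times[0,\eta)$, couple their backward orbits as in
Lemma~\ref{lem-couple}, and suppose that~\eqref{eq-close} holds. For each $n$ there
is a $k$ such that
\[
\omega_n=\big(x_k,\ s-nt+r(x_1)+\dots+r(x_k)\big).
\]
The point $\big(x'_k,\ s'-nt+r(x'_1)+\dots+r(x'_k)\big)$ is within distance $3\eta$
of $\omega_n$. If $\omega_n\notin N_\eta$, this point lies in the same atom as
$\omega_n$. In particular it lies in $\Omega$, so it is $\omega'_n$, and
$Q(\omega_n)=Q(\omega_n')$.

By the ergodic theorem, $\omega_n$ almost surely visits $N_\eta$ with frequency
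$\nu(N_\eta)$. Hence $D\le3\eta+\nu(N_\eta)$ a.e.\ on $(A\times[0,\eta))^2$, which
has positive measure. Since $\nu(N_\eta)\to0$ as $\eta\to0$, we get $D=0$ a.e.

Finally, let $\Lambda^n=\int\Lambda^n_\omega\,d\nu$ be the unconditional law. By
convexity and dominated convergence,
\[
\int\bar d(\Lambda^n_\omega,\Lambda^n)\,d\nu(\omega)
\le\iint\bar d(\Lambda^n_\omega,\Lambda^n_{\omega'})\,d\nu(\omega)\,d\nu(\omega')
\longrightarrow0 .
\]
The variables $Q(\omega_0),\dots,Q(\omega_{-m})$ are functions of $\omega_0$. By
convexity again, conditioning on them instead of on $\omega_0$ cannot increase the
left-hand side. So the process is very weak Bernoulli.
\end{proof}

\section{Extensions and future directions}\label{sec-ext}

Keller's theorem serves to supply the invariant measure, and the bound on its
density is only a convenience. In Lemma~\ref{lem-ac} it is enough that $h(x_n)$ has
the same law for all $n$. In Lemma~\ref{lem-branch} we need
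$\sum_k\mu\{|x|<\delta\theta^k\}\to0$ as $\delta\to0$, which holds as soon as
$\log|x|$ is $\mu$-integrable. This is true of every absolutely continuous invariant
probability measure. Indeed, there are at most $2^n$ cylinders of order $n$, so
$\int_I(f^n)'\,dx\le2^{n+1}$ and $\sum_n3^{-n}(f^n)'<\infty$ a.e. The ergodic theorem
gives $\int\log f'\,d\mu\le\log3$, and {\bf f(iii)} gives the claim.

The blow-up of $r$ is not by itself enough for mixing. It matters that $f(-1)$ can
be reached by a second route, avoiding $0$. Suppose that $\pm1$ were allowed to be
fixed points of $f$, and put $u(x)=-\log(1-x^2)$. For large $L$, the roof
$r=L+u\circ f-u$ is positive and has a logarithmic singularity at $0$, yet
$\exp(2\pi i(s+u(x))/L)$ is an eigenfunction of the suspension.

The argument gives no rate of mixing; for rates, see~\cite{AMV,AM16}. We have not
tried to extend it to maps with critical points, where uniform expansion is no
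longer available in Lemma~\ref{lem-branch}.

\end{document}
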